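# Minimal holonomy perturbations for singular instanton homology: spanning trees and (1,1)-knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hedden, Herald and Kirk constructed a local holonomy perturbation of the Chern–Simons functional in order to obtain minimal generating sets for singular instanton homology. We show that every connected link diagram admits a nondegenerate holonomy perturbation with exactly one critical point for each spanning tree of its checkerboard graph. We also show that every (1,1)-knot admits one with exactly $\operatorname{rank}\widehat{HFK}$ critical points. These numbers are the least possible for alternating knots and (1,1)-knots respectively. In particular, the reduced singular instanton homology of every torus knot is free abelian.

## 1. Introduction

Let $L\subset S^3$ be a link with a base point. Its *earring* consists of a small meridian $H$ at the base point and an arc $W$ joining $H$ to $L$. The reduced singular instanton homology $I^\natural(L)$ of [KM1] is the homology of a complex generated by the critical points of a perturbed Chern–Simons functional for $(L,H,W)$.

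Let $m(L)$ be the least number of critical points of a nondegenerate holonomy perturbation. For a knot $K$, let $\|\Delta_K\|$ be the sum of the absolute values of the coefficients of the Alexander polynomial. By [KM1, Prop. 1.4] and [KM2, Lim], for every field $\mathbb F$,
$$m(K)\ \ge\ \dim I^\natural(K;\mathbb F)\ \ge\ \dim I^\natural(K;\mathbb Q)\ \ge\ \|\Delta_K\|\ \ge\ \det K. \tag{1}$$

### Previous results

The main theorem of Hedden, Herald and Kirk [HHK] perturbs the trivial two-strand tangle with an earring, so that its moduli space becomes a figure-eight curve in the pillowcase. This gives $\det K$ generators for a two-bridge knot, which is optimal. For a torus knot it gives $|\sigma(K)|+1$ generators, which they note is optimal among *small* perturbations. It gives no bound for a general knot.

Later generating sets [HHK2, FKP, Bo, Wu] use small perturbations and treat particular families. They are often not minimal. For example, Wuebben's complex for the pretzel knot $P(-2,3,q)$ has more generators than the rank $q+2$ of its homology once $q\ge9$ [Wu].

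More is known about the homology than about the critical points.

- The rank of $I^\natural$ is at most the number of spanning trees, by [KM1] and the spanning tree model of Khovanov homology [CK, We].
- Li and Ye [LY] proved $\dim I^\natural(K;\mathbb C)\le\operatorname{rank}\widehat{HFK}(K)$ for (1,1)-knots, which determines the rank for torus knots. Baldwin, Li and Ye [BLY] give a bound from any Heegaard diagram. These arguments use sutured instanton homology over $\mathbb C$ and do not see torsion.
- Over $\mathbb Z$, the group $I^\natural$ is known for some torus knots, for $P(-2,3,q)$, and for some three-strand twisted torus knots [HHK, DS, Wu].

Upper bounds on the homology do not give upper bounds on $m(K)$.

### New results

For a link diagram $D$, let $\operatorname{st}(D)$ be the number of ways to smooth all crossings and obtain a single circle. If $D$ is connected, this is the number of spanning trees of its checkerboard graph. If $D$ is also alternating, it is the determinant.

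**Theorem A.** *Let $T$ be a connected diagram of a based tangle in a ball, with any even number of ends. There is a single holonomy perturbation, supported in the ball, with the following property. For every closure $D$ of $T$ by disjoint planar arcs, the perturbed functional is nondegenerate and has exactly $\operatorname{st}(D)$ critical points.*

*In particular, taking no ends, $m(L)\le\operatorname{st}(D)$ for every connected diagram $D$ of a link $L$.*

For a single crossing, this is the count given by the figure-eight of [HHK], which meets each edge of the pillowcase once. Our perturbation consists of one explicit circle at each crossing, together with auxiliary curves of small amplitude.

A (1,1)-knot is a knot in $S^3$ with a doubly pointed Heegaard diagram of genus one. Two-bridge knots, torus knots and the knots $P(-2,3,q)$ are examples. Put $h(K)=\operatorname{rank}\widehat{HFK}(K)$.

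**Theorem B.** *Every (1,1)-knot $K$ has a nondegenerate holonomy perturbation with exactly $h(K)$ critical points. Hence $\dim I^\natural(K;\mathbb F)\le h(K)$ over every field.*

**Corollary C.**

1. *If $K$ is an alternating knot, then $m(K)=\det K$. For the unreduced theory $I^\sharp$ the least number of critical points is $2\det K$.*
2. *If $K$ is a (1,1)-knot with $h(K)=\|\Delta_K\|$, then $m(K)=\|\Delta_K\|$ and $I^\natural(K;\mathbb Z)\cong\mathbb Z^{\|\Delta_K\|}$. This applies to all (1,1) L-space knots, and so to all torus knots.*
3. *For every (1,1)-knot, $m(K)=\dim I^\natural(K;\mathbb F_2)=h(K)$.*

For the torus knot $T_{n,n+1}$, the number of generators drops from about $n^2/2$ in [HHK] to $2n-1$. For $P(-2,3,q)$ it drops to $q+2$. The lower bound in part 3 uses the Atiyah–Floer theorem of [DFL] and a computation of Lewallen [Le]. Nothing else in the paper depends on these two results.

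The improvement comes from using large perturbations. For Theorem A we bend the pillowcase arc of each crossing towards the arcs of its two smoothings. This is modelled on the proof of Floer's exact triangle [BD], and the induction follows Thistlethwaite's resolution tree [Th]. For Theorem B we describe the critical points as the intersection of two Lagrangian spheres, as in [Sm, Le]. We move the spheres using a model due to Khovanov and Seidel [KS], and then realize that motion by perturbations.

## 2. Perturbed representations

Identify $SU(2)$ with the unit quaternions, and let $\mathbb S=\{x:x^2=-1\}$ be the sphere of traceless elements.

We use the perturbations of [HHK, §7.1]. A *perturbation* $\mathcal P$ is a framed link $P=\bigcup P_j$ disjoint from $L\cup H\cup W$, with a smooth odd $2\pi$-periodic function $f_j$ for each component. Define a smooth conjugation-equivariant map $G_j:SU(2)\to SU(2)$ by
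$$G_j(e^{\theta Q})=e^{f_j(\theta)Q},\qquad Q\in\mathbb S.$$

A *solution* for $(L,\mathcal P)$ is a homomorphism
$$\rho:\pi_1\big(S^3\setminus(L\cup H\cup W\cup P)\big)\to SU(2)$$
with the following properties. It sends the meridians of $L$ and $H$ into $\mathbb S$ and the meridian of $W$ to $-1$. It satisfies $\rho(p_j)=G_j(\rho(\ell_j))$, where $p_j,\ell_j$ are the meridian and longitude of $P_j$.

The set $R(L,\mathcal P)$ of conjugacy classes of solutions is the critical set of the perturbed functional [HHK, §7.1]. The meridian and longitude of $H$ anticommute. So every solution is nonabelian, and its conjugacy class is a copy of $SO(3)$.

A *first-order solution* is defined in the same way, with $SU(2),\mathbb S,G_j$ replaced by $TSU(2),T\mathbb S,TG_j$. Here $TSU(2)$ is the group of unit quaternions over $\mathbb R[\eta]/(\eta^2)$. We call $(L,\mathcal P)$ *nondegenerate* if, at every solution, the only first-order solutions are the infinitesimal conjugations. These form a three-dimensional space.

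This is the condition of [HHK, §7.2], and it is equivalent to nondegeneracy of the Hessian. Indeed, a solution of the linearized perturbed flatness equation is a perturbed flat $TSU(2)$-connection, and the holonomy correspondence holds for this group too.

With an earring there are no reducible connections at all [KM1, Prop. 3.2], so perturbations need not be small. If $(L,\mathcal P)$ is nondegenerate, a further perturbation that does not change the critical points makes the trajectory spaces regular. Then $I^\natural(L;\mathbb Z)$ is the homology of a complex freely generated by $R(L,\mathcal P)$ [KM1, §3].

A *system of index $d$* is a smooth map $F:M\to M'$ of closed manifolds with a closed submanifold $M''\subset M'$ such that $\dim M-\operatorname{codim}M''=d$. Its solutions are $F^{-1}(M'')$, and its first-order solutions are $(TF)^{-1}(TM'')$. At any solution, the first-order solutions form a space of dimension at least $d$. Equality holds exactly when $F$ is transverse to $M''$ there.

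**Lemma 1.**

(a) *The solutions and first-order solutions for $(L,\mathcal P)$ are those of a system of index $3$. The system depends smoothly on any parameters in the $f_j$.*

(b) *Let $C$ be a ball that meets $L$ in two arcs and misses $H\cup W\cup P$. The solutions and first-order solutions on the exterior of $C$ are those of a system of index $4$.*

*Proof.* Take the Wirtinger presentation and set the meridians of $W$ equal to $-1$. This amounts to erasing $W$ and cutting the other components into arcs at their undercrossings and at the ends of $W$. We cut every closed component at least once. There is one unknown $x_a$ for each arc, and one relation
$$x_{a+1}=\pm w_ax_aw_a^{-1}$$
for each cut. The minus sign occurs at the ends of $W$.

On $L$, take the unknowns and relations to have values in $\mathbb S$. On $H$ and $P$, take them in $SU(2)$. Tracelessness on $H$ is automatic, because the relations make its meridian conjugate to its own negative.

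Draw $P_j$ with blackboard framing. Its longitude $\ell_a$ based at the arc $a$ is, up to inversion, a cyclic product of the words $w$. Thus $\ell_{a+1}=w_a\ell_aw_a^{-1}$ identically. Replace the relations on $P_j$ by
$$x_a=G_j(\ell_a)\quad\text{for every arc $a$ of }P_j. \tag{2}$$
By equivariance of $G_j$, these are equivalent to the Wirtinger relations on $P_j$ together with the perturbation condition.

Each closed component now contributes $0$ to the index, and each open strand contributes $2$. This proves (b). In $S^3$, any one Wirtinger relation follows from the others, and dropping one on $H$ gives (a). All these implications hold equally in $TSU(2)$. ∎

Part (a) and the implicit function theorem give the following.

**Stability.** Suppose $(L,\mathcal P)$ is nondegenerate. Then $R(L,\mathcal P)$ is finite. Add any further curve with function $\epsilon\sin\theta$. At $\epsilon=0$ this changes neither the solutions nor the first-order solutions. So for small $\epsilon$ the result is nondegenerate, with the same number of critical points, and these vary continuously with $\epsilon$.

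## 3. A perturbation at one crossing

Let $C$ be a ball around a crossing. Number its four ends cyclically, so that the overstrand joins $1$ to $3$. Let $x_1,\dots,x_4$ be the meridians on $\partial C$, based at the north pole, with
$$x_1x_2x_3x_4=1. \tag{3}$$
We use the same letters for their images in $\mathbb S$, where $x^{-1}=-x$.

The group of the crossing, or of either smoothing, is obtained from that of the punctured sphere by adding one relation. The crossing imposes $x_1+x_3=0$. The two smoothings impose
$$x_1+x_2=0\quad(\text{the $0$-smoothing}),\qquad x_2+x_3=0\quad(\text{the $1$-smoothing}).$$

Just inside $\partial C$, place a perturbation circle separating the ends $1,2$ from the ends $3,4$. Frame it by the sphere, so that its longitude is $\ell=x_1x_2$. For $0\le r<1$ impose the condition
$$p=\frac{1-r\ell}{|1-r\ell|}.$$
The corresponding function is $f(\theta)=\pm\arg(1-re^{i\theta})$, with the sign determined by the orientation of $p$. Note that $|f|<\pi/2$. Call this perturbation $\mathcal X_r$.

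Orient $p$ so that the meridians on a sphere just inside the circle are $x_1,x_2,px_3p^{-1},px_4p^{-1}$. The crossing then imposes $x_1p+px_3=0$. Since $x_1^2=-1$ and $x_1x_2x_3=-x_4$, this becomes the linear relation
$$x_1+x_3+r(x_2+x_4)=0. \tag{4}$$
So the solutions in $C$ are exactly the quadruples satisfying (3) and (4). They are freely parametrized by $(x_1,x_2)\in\mathbb S\times\mathbb S$. The same statements hold to first order.

In the next two lemmas, $L$ has this crossing in $C$, and $L_0,L_1$ are its two smoothings. The earring and the perturbation $\mathcal P$ lie outside $C$.

**Lemma 2 (kinks).** *Suppose $x_ix_{i+1}=1$ holds in the group of the exterior of $C$ for some $i$ mod $4$. Then $(L,\mathcal P\cup\mathcal X_r)$ and $(L,\mathcal P)$ have the same solutions and first-order solutions, for every $r\in[0,1)$.*

*Proof.* We have $x_i+x_{i+1}=0$, and by (3) the other two meridians also sum to zero. So (4) reads $(1-r)(x_1+x_3)=0$. This is the unperturbed relation, also over $\mathbb R[\eta]/(\eta^2)$. ∎

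**Lemma 3 (splitting).** *Suppose $(L_0,\mathcal P)$ and $(L_1,\mathcal P)$ are nondegenerate, and none of their solutions is abelian on $\partial C$. Then for all $r<1$ close enough to $1$, the pair $(L,\mathcal P\cup\mathcal X_r)$ is nondegenerate, and*
$$|R(L,\mathcal P\cup\mathcal X_r)|=|R(L_0,\mathcal P)|+|R(L_1,\mathcal P)|.$$

*Proof.* By [HHK, Prop. 3.1], every solution of (3) is conjugate to
$$(x_1,x_2,x_3,x_4)=\big(-e^{u\mathbf k}\mathbf i,\ \mathbf i,\ -e^{-v\mathbf k}\mathbf i,\ e^{(u-v)\mathbf k}\mathbf i\big)$$
for a unique point $(u,v)$ of the pillowcase $(\mathbb R/2\pi\mathbb Z)^2/\pm1$. The four corners are the abelian classes. Away from them, (3) is cut out transversally in $\mathbb S^4$, and $(u,v)$ are local coordinates on the quotient by $SO(3)$.

The two smoothings give the edges $u=0$ and $v=0$. Equation (4) becomes $\cos\frac{u+v}2=r\cos\frac{u-v}2$. Equivalently $\Theta_\delta=0$, where
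$$\Theta_\delta=\sin\tfrac u2\sin\tfrac v2-\delta\cos\tfrac u2\cos\tfrac v2,\qquad \delta=\frac{1-r}{1+r}.$$
The function $\Theta_\delta$ is defined up to sign. The zero set of $\Theta_0$ is the union of the two edges. They meet only at a corner, and $d\Theta_0\ne0$ along their interiors.

For each of the three tangles, the solutions are freely parametrized by two meridians, also to first order. So away from the corners, its first-order solutions are exactly the vectors tangent to the preimage of its curve in the pillowcase.

Let $Z$ be the compact space of solutions on the exterior of $C$. The zeros of $\Theta_0$ on $Z/SO(3)$ form the set $R(L_0,\mathcal P)\sqcup R(L_1,\mathcal P)$.

At such a zero, the first-order solutions on the exterior form a space of dimension at least $4$, by Lemma 1(b). By nondegeneracy, the kernel of $d\Theta_0$ on this space has dimension $3$. So the space has dimension exactly $4$, and $d\Theta_0$ is nonzero on it. Hence $Z$ is cut out transversally there, $Z/SO(3)$ is locally a $1$-manifold, and $\Theta_0$ has a simple zero on it.

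For small $\delta$, the function $\Theta_\delta$ therefore has exactly one zero near each of these points, and that zero is simple. By compactness it has no others. A simple zero is a nondegenerate solution for $(L,\mathcal P\cup\mathcal X_r)$. ∎

## 4. Proof of Theorem A

To iterate Lemma 3, we must keep solutions away from the corners. The curves used for this must not disturb any later application of Lemma 2. The next lemma achieves this by placing them all in a prescribed ball.

Let $S^2\subset S^3$ be the projection sphere. Let $B$ be a ball containing the earring, symmetric about $S^2$ and meeting it in a disk. Consider finitely many links $L_s$ that agree in $B$ and consist outside $B$ of disjoint arcs in $S^2$. We call these the *outer arcs*. For an outer arc $a$, let $x_a$ be its meridian, joined to the north pole of $B$ by a tail in the upper half of $S^3\setminus B$.

**Lemma 4 (general position).** *Let $\mathcal P$ be supported in the interior of $B$, with all $|f_j|<\pi/2$. Suppose every $(L_s,\mathcal P)$ is nondegenerate. Then one can add finitely many curves in the interior of $B$, with arbitrarily small functions, so that:*

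- *every $L_s$ remains nondegenerate, with the same number of critical points;*
- *$\rho(x_a)\ne\pm\rho(x_b)$ for every solution $\rho$ of every $L_s$ and all distinct outer arcs $a,b$.*

*Proof.* There are finitely many triples $(s,[\rho],\{a,b\})$. By stability, a triple that satisfies the inequality continues to do so after a small enough addition. It therefore suffices to repair one bad triple.

Suppose $\rho(x_a)=x=\pm\rho(x_b)$, and put $X=S^3\setminus(L_s\cup H\cup W\cup P)$.

*Step 1: there is a meridian $y\in\pi_1X$ of $L_s\cup H$ with $\rho(y)\neq\pm x$.* Meridians generate $\pi_1X$ and $\rho$ is nonabelian. So some meridian $\mu$ has image not commuting with $x$. If $\mu$ is a meridian of $L_s\cup H$, take $y=\mu$. Otherwise it is a meridian of $P$, so $\operatorname{Re}\rho(\mu)>0$. Then $\rho(\mu)$ does not anticommute with $x$ either, and $y=\mu x_a\mu^{-1}$ works.

*Step 2: the new curve.* The arc $a$ is parallel into $\partial B$ through a disk in the lower half of the outer ball. Let $\Delta_a$ be the frontier, in the outer ball, of a thin neighbourhood of that disk. Extend $\Delta_a$ slightly into $B$. This disk misses $L_s\cup H\cup W\cup P$ and the loop $x_b$. It meets the tail of $x_a$ once.

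Join $\Delta_a$ to a small meridian disk of $L_s\cup H$ by a band in the interior of $B$. This gives an embedded disk $\Delta$ with boundary $c\subset\operatorname{int}B$, meeting $L_s\cup H\cup W\cup P$ in one point.

Base the meridian at this point by following the tail of $x_a$ to $\Delta$ and then travelling in $\Delta$. Every component of $L_s\cup H$ meets $B$. Also $\pi_1(B\cap X)\to\pi_1X$ is onto, because the outer tangle is trivial. We can therefore choose the meridian disk and the band so that this meridian is $y^{\pm1}$.

Frame $c$ by $\Delta$, and give it the function $\epsilon\sin\theta$.

*Step 3: its effect.* The disk $\Delta$ collapses onto its intersection with the link, so $\pi_1(X\setminus\Delta)\cong\pi_1X$. Cutting along the punctured disk gives
$$\pi_1(X\setminus c)=\langle\pi_1X,\ p\mid [p,y]=1\rangle,$$
where $p$ and $y^{\pm1}$ are the meridian and longitude of $c$. Thus the continuation of $\rho$ agrees with $\rho$ on $\pi_1X$ and sends $p$ to $e^{\pm\epsilon\rho(y)}$.

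The loop $x_b$ misses $\Delta$, so its image is still $\pm x$. The tail of $x_a$ crosses $\Delta$ once, so its image is conjugated by $e^{\pm\epsilon\rho(y)}$. This rotates $x$ through the angle $2\epsilon$ about the axis $\rho(y)\ne\pm x$. For small $\epsilon>0$ the triple is repaired. ∎

*Proof of Theorem A.* Regard the base point as a bivalent vertex $v_0$ of $T$. Since $T$ is connected, we can order its crossings $v_1,\dots,v_n$ so that each $v_k$ is joined by an edge $e_k$ to an earlier vertex.

Choose disjoint small balls $C_k$ about the $v_k$, with the earring in $C_0$. Choose nested balls $B_0\subset\dots\subset B_n$, where $B_k$ is a thin symmetric neighbourhood of
$$C_0\cup e_1\cup C_1\cup\dots\cup e_k\cup C_k.$$
The ball $B_k$ meets only those edges that are incident to $v_0,\dots,v_k$.

Let $\mathcal D_k$ be the finite set of connected diagrams obtained from a closure of $T$ by smoothing $v_{k+1},\dots,v_n$. Outside $B_k$, such a diagram consists of disjoint planar arcs. We prove the following by induction on $k$.

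> There is a perturbation $\mathcal P_k$ in the interior of $B_k$, with all $|f_j|<\pi/2$, such that for every $D\in\mathcal D_k$ the pair $(D,\mathcal P_k)$ is nondegenerate with $\operatorname{st}(D)$ critical points.

For $k=0$, each $D$ is an embedded circle, and we use no perturbation. The solutions are the pairs in $SU(2)^2$ with commutator $-1$. They form one conjugacy class, which is cut out transversally.

Given $\mathcal P_{k-1}$, apply Lemma 4 to the ball $B_{k-1}$ and the family $\mathcal D_{k-1}$. Call the result $\mathcal P'$. Put $\mathcal P_k=\mathcal P'\cup\mathcal X_r$, with $\mathcal X_r$ in $C_k$. Let $D\in\mathcal D_k$, and let $D_0,D_1$ be its smoothings at $v_k$. Then $\operatorname{st}(D)=\operatorname{st}(D_0)+\operatorname{st}(D_1)$.

*Case 1: no edge of $D$ is a loop at $v_k$.* All four edges at $v_k$ then lead to $B_{k-1}$. So $D_0,D_1\in\mathcal D_{k-1}$, and in each of them the two strands in $C_k$ lie on distinct outer arcs. By Lemma 4, no solution for $(D_i,\mathcal P')$ is abelian on $\partial C_k$. Lemma 3 gives the claim for $D$ when $r$ is close to $1$.

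*Case 2: some edge of $D$ is a loop at $v_k$.* This loop is a simple closed curve in $S^2$ that misses $B_{k-1}$. There is only one such loop, since $e_k$ is not one. The other two edges at $v_k$ lead to $B_{k-1}$, so they lie on the same side of the loop. The loop therefore joins adjacent ends of the crossing.

On its other side, the loop bounds a disk that misses $B_{k-1}$. The interior of this disk also misses $D$, because $D$ is connected. So $v_k$ is a Reidemeister I kink, away from the support of $\mathcal P'$.

One smoothing has a free circle and contributes $0$ to $\operatorname{st}(D)$. The other, $D'$, lies in $\mathcal D_{k-1}$ and is isotopic to $D$ by an isotopy fixing $B_{k-1}$. By Lemma 2, the pair $(D,\mathcal P_k)$ is nondegenerate with $\operatorname{st}(D')=\operatorname{st}(D)$ critical points, for every $r<1$.

Since $\mathcal D_k$ is finite, one value of $r$ works for all $D$. This completes the induction, and the case $k=n$ is the theorem. ∎

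## 5. Realizing Hamiltonian isotopies

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$. Fix $q\in\Sigma$ and put $\Sigma'=\Sigma\setminus\{q\}$. Set
$$\widetilde N=\Big\{(A_i,B_i)\in SU(2)^{2g}:\prod_i[A_i,B_i]=-1\Big\},\qquad N=\widetilde N/SO(3).$$
The space $\widetilde N$ is a regular level set on which $SO(3)$ acts freely. The quotient $N$ is a closed symplectic manifold. Its symplectic form is the cup product pairing on $T_\rho N=H^1(\Sigma;\operatorname{ad}\rho)$.

Consider a perturbation in $\Sigma'\times(0,1)$, with $W=q\times[0,1]$. We say it *realizes* a diffeomorphism $\Phi$ of $N$ if both of the following hold:

- restriction to $\Sigma'\times0$ identifies its solutions with $\widetilde N$ and its first-order solutions with $T\widetilde N$;
- restriction to $\Sigma'\times1$ then induces $\Phi$.

Stacking cylinders shows that realizable diffeomorphisms are closed under composition.

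**Proposition 5.** *Every Hamiltonian diffeomorphism of $N$ is a $C^1$-limit of realizable diffeomorphisms.*

This is a higher genus analogue of Zentner's approximation theorem for the torus [Ze]. For other relations between perturbations and Hamiltonian flows, see [HK, Bai].

*Proof.* For $\gamma\in\pi_1\Sigma'$, put $F_\gamma(\rho)=\operatorname{Re}\rho(\gamma)$.

*Step 1: one curve.* Represent $\gamma$ by a framed knot in $\Sigma'\times(0,1)$, and give it the function $\epsilon\sin\theta$. Then $G(\ell)=\exp(\epsilon\operatorname{Im}\ell)$.

View a diagram of this knot from the end $\Sigma'\times0$. The Wirtinger presentation of its complement adds to $\pi_1\Sigma'$ the meridians $p_1,\dots,p_k$ of the arcs, with relations $p_{a+1}=w_ap_aw_a^{-1}$. As in (2), the solutions extending $\rho\in\widetilde N$ are given by
$$p_a=\exp\big(\epsilon\operatorname{Im}\ell_a(\rho,p_1,\dots,p_k)\big),\qquad a=1,\dots,k.$$

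For small $|\epsilon|$, the right side is a contraction of $SU(2)^k$, uniformly in $\rho$. So there is a unique solution, also to first order. It is smooth in $(\epsilon,\rho)$, and
$$p_a=1+\epsilon\operatorname{Im}\ell_a(\rho,1,\dots,1)+O(\epsilon^2).$$
Restricting to the other end gives a smooth family of maps $\Phi^\gamma_\epsilon:N\to N$ with $\Phi^\gamma_0=\mathrm{id}$. For small $|\epsilon|$ these are realizable diffeomorphisms.

To differentiate at $\epsilon=0$, push a loop from $\Sigma'\times1$ to $\Sigma'\times0$. It acquires a meridian to the power $\pm1$ at each intersection with the projection of $\gamma$, according to the sign of that intersection. The derivative is therefore the cocycle given by intersection with the twisted cycle $z=\gamma\otimes\operatorname{Im}\rho(\gamma)$. Up to sign, this is the Poincaré dual of $z$.

On the other hand, for a cocycle $\xi$,
$$dF_\gamma(\xi)=\operatorname{Re}\big(\xi(\gamma)\rho(\gamma)\big)=-\langle\xi,z\rangle.$$
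So the derivative is a nonzero constant multiple of the Hamiltonian vector field of $F_\gamma$. This is Goldman's formula [Go].

*Step 2: density.* Since $2F_\gamma F_{\gamma'}=F_{\gamma\gamma'}+F_{\gamma\gamma'^{-1}}$, the linear span of the $F_\gamma$ is an algebra. It contains the real parts of the generators. Since $\operatorname{Im}A=(A-A^{-1})/2$, it also contains the inner products and triple products of their imaginary parts. These functions generate the $SO(3)$-invariant polynomials on $\mathbb H^{2g}$. Polynomial approximation followed by averaging shows that the span is dense in $C^\infty(N)$.

*Step 3: composition.* Let $F$ lie in this span. Composing the families of Step 1, with rescaled parameters, gives a smooth realizable family $\Psi_\epsilon$ with $\Psi_0=\mathrm{id}$ and with derivative the Hamiltonian field of $F$.

Apply the convergence of Euler's method to $\Psi_\epsilon$ and to its tangent map. It shows that $(\Psi_{1/n})^n$ converges in $C^1$ to the time-one flow of $F$. By Step 2, every autonomous Hamiltonian flow is then a $C^1$-limit of realizable maps. Finally, every Hamiltonian diffeomorphism is a $C^1$-limit of compositions of autonomous flows. ∎

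## 6. Proof of Theorem B

Let $(T^2,\alpha,\beta,z,w)$ be a genus one diagram of $K$. Let $S$ be $T^2$ with small open disks about $z$ and $w$ removed. When $\alpha$ and $\beta$ are in minimal position in $S$, there are no bigons in $S$, and the knot Floer differential vanishes. So $h(K)$ is the geometric intersection number of $\alpha$ and $\beta$ in $S$; see [GMM].

### 6.1. Two Lagrangian spheres

Tube $T^2$ along the arc of $K$ in the $\alpha$ solid torus. The result is a genus two surface $\Sigma$, the union of $S$ and an annulus.

Compressing the $\beta$ side of $\Sigma$ along $\beta$ leaves a solid torus with core $K$. Compressing the $\alpha$ side along $\alpha$ leaves a ball minus a neighbourhood of an unknotted arc. This is a solid torus whose core is a meridian $H$ of $K$.

Hence the exterior of $K\cup H$ is $\Sigma\times[0,1]$ with 2-handles attached along $\alpha\times0$ and $\beta\times1$. The arc $W$ is $q\times[0,1]$, for a point $q$ on the tube. It meets each boundary torus once, so the traceless conditions hold automatically, also to first order.

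For a nonseparating simple closed curve $c\subset\Sigma'$, put
$$V_c^\pm=\{[\rho]\in N:\rho(c)=\pm1\}.$$
Choose standard generators with $A_1=c$. The equations become $A_1=\pm1$ and $[A_2,B_2]=-1$, with $B_1$ arbitrary. So $V_c^\pm\cong SU(2)$, and its tangent vectors are exactly the first-order solutions modulo conjugation. These spheres are Lagrangian [Sm, WW].

If $\mathcal P$ realizes $\Phi$, it follows that
$$R(K,\mathcal P)=\Phi(V_\alpha^+)\cap V_\beta^+,$$
and that nondegeneracy is equivalent to transversality. A transverse intersection count is stable under $C^1$-small changes. By Proposition 5, it therefore suffices to make the two spheres meet transversally in $h(K)$ points by a Hamiltonian isotopy.

The algebraic intersection number of $\alpha$ and $\beta$ is $\pm1$. So there is a character $\pi_1\Sigma\to\{\pm1\}$ that equals $-1$ on both. Multiplication by it is a symplectomorphism of $N$ carrying $V_\alpha^+,V_\beta^+$ to $V_\alpha^-,V_\beta^-$. We may thus work with the spheres $V_c:=V_c^-$.

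We use the following known fact [WW, Thm. 3.8(b)]; see also [Sm, §2].

> The Dehn twist of $\Sigma$ about a nonseparating curve $c$ acts on $N$, up to Hamiltonian isotopy, as the symplectic Dehn twist about the Lagrangian sphere $V_c$.

Depending on orientation conventions, one may have to invert all these twists simultaneously. In dimension three, the symplectic twist is independent of the parametrization of the sphere up to Hamiltonian isotopy, by Cerf's theorem.

### 6.2. A symmetric model

Choose disjoint parallel essential curves $c_1,c_3$ on $T^2$ that together separate $z$ from $w$. Choose $c_2$ meeting each of them once. Then $S$ is a regular neighbourhood of $c_1\cup c_2\cup c_3$. Write $V_i=V_{c_i}$.

Two curves meeting once can be taken as the generators $A_1,B_1$. So $V_2$ meets each of $V_1,V_3$ transversally in one point. The curves $c_1,c_3$ can be taken as $A_1,A_2$, since their union does not separate $\Sigma$. The condition $A_1=-1$ forces $A_2$ to be traceless, so $V_1\cap V_3=\emptyset$.

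Let $O(3)$ act on the round sphere $S^3\subset\mathbb R^3\times\mathbb R$, fixing the two poles. Plumb three copies of $T^*S^3$ in a chain, attaching a pole of each outer sphere to one of the two poles of the middle sphere. Use the gluing $(x,\xi)\mapsto(\xi,-x)$ in equivariant coordinates. The plumbing inherits a symplectic $O(3)$-action.

By the Weinstein neighbourhood theorem for transversally intersecting Lagrangians, a neighbourhood $U$ of $V_1\cup V_2\cup V_3$ is symplectomorphic to an invariant neighbourhood of the three zero sections. We use this to let $O(3)$ act on $U$.

The fixed set of $O(2)\subset O(3)$ is a plumbing of three annuli. The element $-1\in O(3)$ acts on it as an orientation-preserving involution $\iota$. It has four fixed points, namely the poles.

The model Dehn twists $\tau_i$ about the $V_i$, taken with thin supports, are $O(3)$-equivariant. On the fixed surface they restrict to $\iota$-equivariant Dehn twists $t_i$ about the three core circles, all of the same handedness.

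Identify $S$ with an $\iota$-invariant regular neighbourhood of the core circles, sending $c_i$ to the $i$th circle. This can be done with either orientation. Choose the one for which $t_i$, regarded as a twist of $\Sigma$, acts on $N$ as $\tau_i$ up to Hamiltonian isotopy. The quotient $S/\iota$ is a disk with four branch points, and the $t_i$ descend to the standard half twists.

Call a simple closed curve $\gamma\subset S$ *symmetric* if $\iota$ preserves it and reverses its orientation. Such a curve contains exactly two fixed points. Put
$$\Lambda_\gamma=O(3)\cdot\gamma\subset U.$$
These are the matching spheres of [KS, §6]. Note that $\Lambda_{c_i}=V_i$.

**Lemma 6.** *Let $\gamma,\gamma'$ be symmetric curves.*

(a) *$\Lambda_\gamma$ is a Lagrangian sphere, and it is Hamiltonian isotopic to $V_\gamma$.*

(b) *If $\gamma$ and $\gamma'$ are transverse, then after a small Hamiltonian isotopy $\Lambda_\gamma$ and $\Lambda_{\gamma'}$ meet transversally in exactly $|\gamma\cap\gamma'|$ points.*

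*Proof.* The orbit of a non-fixed point $s\in S$ is a 2-sphere, and it meets $S$ in $\{s,\iota s\}$. Away from the fixed points, $O(3)\cdot S$ is the four-manifold $(S\times S^2)/(\iota,-1)$. The symplectic form restricts on it to the pullback of the area form of $S$. So $\Lambda_\gamma$ is smooth and Lagrangian there.

Near a fixed point, $\gamma$ is the graph of an odd function over one of the coordinate axes, say $\xi=x\,g(x^2)$. Then $\Lambda_\gamma$ is the smooth graph $\xi=x\,g(|x|^2)$ over $\mathbb R^3$. Thus $\Lambda_\gamma$ is a Lagrangian 3-sphere.

An isotopy through symmetric curves gives a Lagrangian isotopy of these spheres. It extends to a Hamiltonian isotopy because $H^1(S^3;\mathbb R)=0$.

The quotient $\gamma/\iota$ is an arc joining two branch points. The braid group acts transitively on isotopy classes of such arcs. So $\gamma$ is isotopic through symmetric curves to $\mathsf w(t_1,t_2,t_3)(c_1)$ for some word $\mathsf w$. Writing $\simeq$ for Hamiltonian isotopy, we obtain
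$$\Lambda_\gamma\simeq\Lambda_{\mathsf w(t)(c_1)}=\mathsf w(\tau)(V_1)\simeq V_{\mathsf w(t)(c_1)}=V_\gamma.$$
The first equality is equivariance of the $\tau_i$. The isotopy after it is the fact quoted in §6.1. This proves (a).

For (b), a common fixed point of $\gamma$ and $\gamma'$ is a transverse intersection of the spheres. Indeed, their tangent spaces there are $T\gamma\otimes\mathbb R^3$ and $T\gamma'\otimes\mathbb R^3$. The other points of $\gamma\cap\gamma'$ come in pairs $\{s,\iota s\}$, and each pair gives a clean intersection along a 2-sphere. Perturbing by a Morse function with two critical points replaces that 2-sphere by two transverse points. ∎

### 6.3. Conclusion

The twists $t_1,t_2,t_3$ generate the pure mapping class group of the twice-punctured torus [FM, §4.4]. This group acts transitively on nonseparating curves. Hence $\alpha$ and $\beta$ are isotopic in $S$ to symmetric curves.

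Give $S$ an $\iota$-invariant hyperbolic metric with geodesic boundary. By uniqueness, the geodesic representatives $\alpha^*,\beta^*$ are symmetric. They are transverse and in minimal position, so $|\alpha^*\cap\beta^*|=h(K)$.

By Lemma 6, the spheres $V_\alpha$ and $V_\beta$ can be made transverse, with exactly $h(K)$ intersection points, by a Hamiltonian isotopy. By §6.1, this proves Theorem B. ∎

## 7. Proof of Corollary C

**Part 1.** For an alternating diagram $D$ of $K$, Theorem A gives $m(K)\le\operatorname{st}(D)=\det K$. The reverse inequality is (1).

The unreduced theory of $K$ is the reduced theory of the split link $K\sqcup O$, with the base point on the unknot $O$. Push $O$ over an edge of $D$ by a Reidemeister II move. This gives a connected diagram with $2\operatorname{st}(D)$ one-circle smoothings, so Theorem A gives $2\det K$ critical points. This is optimal because $\dim I^\sharp(K;\mathbb F_2)=2\dim I^\natural(K;\mathbb F_2)$ [KM3, Lemma 7.7].

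**Part 2.** Theorem B gives a free complex over $\mathbb Z$ of rank $\|\Delta_K\|$. By (1), its homology has the same rank, so its differential is zero. L-space knots, and in particular torus knots, satisfy $h(K)=\|\Delta_K\|$ by [OS].

**Part 3.** Glue the two boundary tori of the exterior of $K\cup H$ to form the Kronheimer–Mrowka closure $Y_K$ of the knot complement. Give it the $SO(3)$-bundle dual to the closed-up arc $W$. We use three known results.

- By excision, $I^\natural(K)$ is isomorphic to the $\mathbb Z/4$-graded instanton homology of $Y_K$ with this bundle [KM1, §5].
- Suppose a closed 3-manifold with an $SO(3)$-bundle is split into two connected pieces along a two-component surface, and the bundle is nontrivial on each component. Then its $\mathbb Z/4$-graded instanton homology is the Lagrangian Floer homology of the two pieces [DFL]. For the splitting of $Y_K$ along $\Sigma$ and the glued torus, this group is $HF(V_\alpha^+,V_\beta^+)$.
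- For a (1,1)-knot, $HF(V_\alpha^+,V_\beta^+)$ has rank $h(K)$. This is due to Lewallen [Le, §2.4], using Smith's theorem [Sm].

We compare these with $\mathbb F_2$ coefficients, where orientation conventions play no role. Universal coefficients give $\dim I^\natural(K;\mathbb F_2)\ge h(K)$. Theorem B and (1) then give
$$h(K)\ge m(K)\ge\dim I^\natural(K;\mathbb F_2)\ge h(K).\qquad∎$$
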